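\documentclass[pra,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Index contrast threshold for unlimited field overlap in resonant microwave up-converters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pump power needed for near-unity conversion of microwave photons into optical ones falls as the inverse square of the overlap of three resonator modes. We determine when the resonator geometry can raise this overlap without limit. Let $K_o$ and $K_c$ be the optical and microwave refractive index contrasts of the available dielectrics. For $2/K_o+1/K_c>1$ we derive a closed-form bound that holds for every shape, however finely patterned. If two isotropic dielectrics give $2/K_o+1/K_c<1$, a finite insert makes the overlap in a tunable whispering gallery ring arbitrarily large. The ring stays exactly phase matched, and its frequencies and absorption change arbitrarily little. Lithium niobate in air belongs to the first class, and adding silicon moves it to the second. There, the macroscopic theory allows any efficiency below unity with an arbitrarily weak pump, although the gain grows slowly with the complexity of the insert.
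\end{abstract}

\maketitle

\section{Introduction}

Up-conversion in an electro-optic crystal allows a microwave or sub-THz signal to be sent through a fiber and registered by an optical photon counter \cite{matsko08}. The price is an optical pump, which heats the device and must be filtered from the output. Strekalov \emph{et al.} \cite{strekalov09} proposed a lithium niobate ring whose microwave and optical whispering gallery modes (WGMs) are phase matched and overlap well. They estimated that 50 mW of pump would bring the efficiency at 100 GHz close to unity. Bulk WGM converters have since reached a total efficiency of 15\% at lower frequencies \cite{sahu22,review26}. A recent thin-film device at 263 GHz has a coupling rate $g\approx2\pi\cdot60$ kHz and an internal efficiency of 67\% \cite{primo26}.

At given quality factors the required pump power is proportional to $1/g^2$, so one would like to know how far geometry can increase $g$. Layering can enhance the nonlinearity of a material \cite{boyd94}, and numerical optimization finds resonators with large overlaps \cite{lin16}. Dielectric slots, bridges and bow ties produce very large fields near a point \cite{hu16,choi17,bille26}, but a large field at a point does not imply a large integral over the crystal. The closest general limit known to us is that of Mohajan \emph{et al.} for second harmonic generation \cite{mohajan23}. It is computed numerically for a given design region, and it controls the nonlinear polarization through a factor that depends on the grid resolution. It therefore does not decide whether a limit survives arbitrarily fine patterning.

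In this work we show that the answer is governed by the number
\begin{equation}
\sigma=\frac{2}{K_o}+\frac{1}{K_c},\label{sigma}
\end{equation}
where $K_o$ and $K_c$ are the ratios of the highest to the lowest refractive index in the optical and microwave bands. For $\sigma>1$ we bound $g$ over all resonator shapes. For $\sigma<1$ we construct phase-matched rings of fixed size in which $g$ exceeds any given value.

Our tools come from the theory of static fields in composites. Milton conjectured the highest moment of the field that stays finite at a given contrast, using hierarchical laminates \cite{milton86}. In the plane, finiteness below his exponent follows from Astala's theorem \cite{astala94,leonetti97}, and Faraco proved optimality with ``staircase'' laminates \cite{faraco03}. Our laminate is of this kind. Related laminates have been used to amplify electrostriction \cite{tian12}. We also use the recent proof of Iwaniec's conjecture \cite{agazzi26}. What we add is the threshold (\ref{sigma}) for waves that see different contrasts in one geometry, the explicit bound for full Maxwell modes, and the construction of finite, exactly phase-matched resonators beyond the threshold.

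\section{General theoretical consideration}

We consider a pump mode $a$, an anti-Stokes mode $b$ and a microwave mode $c$ of a nonmagnetic resonator. A perfectly conducting cylindrical shield, as large as desired, makes the modes normalizable. The permittivity is a real, symmetric, bounded and uniformly positive tensor. It equals $\eps_o({\bf r})$ for the optical modes and $\eps_c({\bf r})$ for the microwave mode. Dispersion within each band is neglected, and absorption is treated to first order. With $k=\omega/c$, each mode obeys
\begin{gather}
\curl E=ikH,\qquad \curl H=-ik\eps E,\label{maxwell}\\
\int E^*\cdot\eps E\,dV=\int|H|^2dV=1.\label{norm}
\end{gather}

A field ${\cal E}$ changes the optical permittivity of the crystal by $-\chi_{lmn}{\cal E}_n$. For example, $\chi_{zzz}=n_e^4r_{33}$ in lithium niobate. The interaction Hamiltonian is $\hbar g(\hat b^\dagger\hat a\hat c+{\rm h.c.})$, where
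\begin{gather}
g=\sqrt{\frac{\hbar\omega_a\omega_b\omega_c}{8\epsilon_0}}\;|I|,\label{g}\\
I=\int\chi_{lmn}E^*_{b,l}E_{a,m}E_{c,n}\,dV,\label{I}
\end{gather}
and $\epsilon_0$ is the vacuum permittivity. We call $I$ the overlap. In a ring, with cylindrical coordinates $(\rho,\phi,z)$, the modes vary as $e^{iL\phi}$ and phase matching means
\begin{equation}
L_b=L_a+L_c,\qquad\omega_b=\omega_a+\omega_c.\label{pm}
\end{equation}
Only the average over $\phi$ of the cylindrical components of $\chi$ then contributes to $I$. For rings, $\chi$ will denote this average.

Let the materials satisfy
\begin{equation}
(n_j^-)^2\le\eps_j\le(n_j^+)^2,\qquad K_j=n_j^+/n_j^-,\label{range}
\end{equation}
for $j=o,c$. We assume $K_o<6$, which covers the usual transparent dielectrics. Below, $\|\cdot\|_p$ is the $L^p$ norm.

\section{Low-contrast resonators}

A real vector field in $d$ dimensions is the sum of a gradient $X$ and a divergence-free field $Y$. Let $S$ be the reflection $S(X+Y)=Y-X$. It preserves the $L^2$ norm, and
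\begin{equation}
\|SF\|_p\le(p-1)\|F\|_p\qquad(p\ge2).\label{iw}
\end{equation}
For $d=2$ this is the theorem of Agazzi \emph{et al.} \cite{agazzi26}, who also announce its extension to higher dimensions. Since we need $d=3$, we give their argument in a form independent of $d$.

By density, take $p>2$ and smooth compactly supported $\psi$ and $Y$, with $X=\nabla\psi$. Place them in a periodic box. For $\tau>0$ let $u$ be the periodic function with $|\nabla u|\le\tau$ that is closest to $\psi$ in $L^2$, and put $W=\nabla u$. Every competitor $\tilde u$ obeys $\int(\psi-u)(\tilde u-u)\le0$. Adding these inequalities for two opposite translates of $u$ along each axis, dividing by the squared shift and letting it vanish gives $\int W\cdot(X-W)\ge0$. Since $Y$ is orthogonal to gradients,
\begin{equation}
\int(Y-W)\cdot(X-W)\le0.\label{proj}
\end{equation}
Almost everywhere, either $W=X$ or $|W|=\tau$. Indeed, $W=X$ almost everywhere on the set $u=\psi$. At a point where $u\neq\psi$ and $|W|<\tau$, a small cone of slope $\tau$ would bring $u$ closer to $\psi$.

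Put $\alpha=|X+Y|/2$ and $\beta=|X-Y|/2$. The integrand of (\ref{proj}) equals $|W-(X+Y)/2|^2-\beta^2$. It is at least $(\tau-\alpha)^2-\beta^2$ when $\tau<\alpha+\beta$, and nonnegative otherwise. For $|W|=\tau$ this is the triangle inequality. For $W=X$ it holds because the integrand vanishes and $\tau\ge|X|\ge\alpha-\beta$. Multiplying by $\tau^{p-3}$ and integrating over $\tau$, we find
\[
\int[\alpha-(p-1)\beta](\alpha+\beta)^{p-1}\le0 .
\]
By Burkholder's elementary inequality \cite{burkholder88}, this integrand times $p(1-1/p)^{p-1}$ is at least $\alpha^p-(p-1)^p\beta^p$. As $S^2=1$, Eq.~(\ref{iw}) follows.

Let us now turn to a resonator of arbitrary shape. We require (\ref{range}) only within a distance $\ell$ of the nonlinear crystal. Conductors and other dielectrics may be placed anywhere beyond it. Let $\zeta$ equal 1 on the crystal and fall linearly to 0 at the distance $\ell$. For one of the modes, dropping its label, define
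\[
F=\zeta E,\qquad G=eF,\qquad e=\eps/(n^+n^-).
\]
The eigenvalues of $e$ lie between $1/K$ and $K$. Let $Z$ be the divergence-free part of $F$ plus the gradient part of $G$. Put $w=G+F$ and $\mu=(e-1)(e+1)^{-1}$, so that $\mu w=G-F$. The definition of $S$ gives
\begin{equation}
w-S\mu w=2Z,\qquad |\mu|\le\frac{K-1}{K+1},\label{beltrami}
\end{equation}
a form of the field equations familiar from the theory of composites \cite{eyre99}.

Write $p=2/(1-s)$ with $0\le s<1/K$. For real fields, (\ref{iw}) shows that the Neumann series for (\ref{beltrami}) converges in both $L^2$ and $L^p$, because
\[
1-(p-1)\frac{K-1}{K+1}=\frac{2(1-Ks)}{(K+1)(1-s)}>0 .
\]
Using $|F|\le K|w|/(K+1)$ we obtain
\begin{equation}
\|F\|_p\le\frac{1-s}{1/K-s}\,\|Z\|_p.\label{FZ}
\end{equation}
In three dimensions $\|Z\|_6\le\frac12\|\nabla Z\|_2$ \cite{talenti76}. For $s\le2/3$, interpolation therefore gives
\begin{equation}
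\|F\|_p\le\frac{1-s}{1/K-s}\,\|Z\|_2^{1-3s/2}\left(\tfrac12\|\nabla Z\|_2\right)^{3s/2}.\label{GN}
\end{equation}
This also holds for complex fields. To see it, apply (\ref{GN}) to the real and imaginary parts, use $\|F\|_p^2\le\|{\rm Re}\,F\|_p^2+\|{\rm Im}\,F\|_p^2$, and combine the two terms by H\"older's inequality.

The norms on the right do not depend on the geometry in any essential way. From (\ref{beltrami}) and (\ref{norm}),
\begin{align*}
\|Z\|_2&\le\tfrac12\|(e+1)F\|_2+\tfrac12\|(e-1)F\|_2\\
&\le\sqrt K\,\|e^{1/2}F\|_2\le1/n^- .
\end{align*}
Maxwell's equations give $\curl Z=ik\zeta H+\nabla\zeta\times E$ and $\dv Z=\nabla\zeta\cdot eE$. Since $\|\nabla Z\|_2^2=\|\curl Z\|_2^2+\|\dv Z\|_2^2$,
\begin{equation}
\tfrac12\|\nabla Z\|_2\le\frac{q}{n^-},\qquad q=\frac{n^-k}{2}+\frac1\ell .\label{q}
\end{equation}

We use (\ref{GN}) with the parameter $s$ for the microwave mode and $(1-s)/2$ for each optical mode. The three values of $1/p$ add up to 1, so H\"older's inequality applies to (\ref{I}). This choice is allowed if
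\begin{equation}
1-2/K_o<s<1/K_c,\qquad 0\le s\le2/3.\label{window}
\end{equation}
Such an $s$ exists precisely when $\sigma>1$. We arrive at our first result.

\emph{If $\sigma>1$, then for every geometry and every $s$ in the range (\ref{window}),}
\begin{gather}
|I|\le|\chi|\,A\,\left(q_o^{1-s}q_c^{\,s}\right)^{3/2},\label{bound}\\
A=\frac{(1+s)^2(1-s)}{(n_o^-)^2\,n_c^-\,(2/K_o-1+s)^2\,(1/K_c-s)}.\label{A}
\end{gather}
Here $|\chi|$ is the largest modulus of the trilinear form $\chi$ on unit vectors, and $q_o$ is the larger of the two optical values of $q$. No smoothness or minimum feature size has been assumed. If $K_o<2$ we may take $s=0$ and use $\|\zeta E_c\|_2\le1/n_c^-$ directly. The overlap is then bounded however large the microwave permittivities are.

For a ring the bound also decreases with the radius. Suppose that $\zeta$ is supported in $R_1\le\rho\le R_2$ and that $\phi$ is a principal direction of $\eps$. For $E_\perp=(E_\rho,E_z)$, Maxwell's equations give
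\begin{align}
|\curl_\perp E_\perp|&\le k|H|,\nonumber\\
|\dv_\perp(\eps E)_\perp|&\le(1+|L|)\,|\eps E|/\rho,\label{planar}\\
|\nabla_\perp E_\phi|&\le k|H|+(1+|L|)\,|E|/\rho,\nonumber
\end{align}
where the derivatives are taken in the $(\rho,z)$ plane. Planar $L^2$ norms are at most $(2\pi R_1)^{-1/2}$ times the volume norms. We repeat the argument with $d=2$, using $\|Z\|_4^2\le\frac12\|Z\|_2\|\nabla Z\|_2$ \cite{weinstein83}. The same inequality applies directly to $\zeta E_\phi$, which costs a factor $\sqrt2$ per mode. For $s\le1/2$ in the range (\ref{window}) this yields
\begin{equation}
|I|\le\frac{2R_2|\chi|A}{\sqrt{\pi R_1^3}}\;\tilde q_o^{\,1-s}\tilde q_c^{\,s},\qquad\tilde q=q+\frac{1+|L|}{2R_1}.\label{ringbound}
\end{equation}

\section{High-contrast composites}

Now suppose that two isotropic linear media, such as silicon and air, have permittivities $\eps_j^+=(n_j^+)^2$ and $\eps_j^-=(n_j^-)^2$, and that their contrasts give $\sigma<1$. We call them the high and the low medium. The nonlinear crystal is uniaxial along $z$, with $\chi_{zzz}\neq0$. Its permittivities are only required to be at least $\eps_j^-$. We first build a composite with a large effective nonlinearity.

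A \emph{cell} is a rectangle in the $(x,z)$ plane, repeated periodically and uniform along $y$. Our cells are symmetric about both center lines. The crystal appears only as circular rods, each inside its own square of the low medium. A mean static field $F$ produces a local field $E=F+\nabla u$, with $u$ periodic and $\dv\eps E=0$. The effective permittivity $\hat\eps$ and nonlinearity $T$ are defined by the cell averages
\begin{gather*}
\hat\eps F=\langle\eps E\rangle,\\
T_{lmn}F_{b,l}F_{a,m}F_{c,n}=\langle\chi_{lmn}E_{b,l}E_{a,m}E_{c,n}\rangle .
\end{gather*}
By symmetry $\hat\eps$ is diagonal, and $\eps^-\le\hat\eps\le\langle\eps\rangle$.

Convergence in energy does not by itself control a cubic average, so we need a local estimate. Regularity at a smooth interface \cite{mclean00} and the Sobolev embedding imply, for any planar field $V$,
\begin{equation}
\|V\|_{L^3({\rm rod})}\le C\left(\|V\|_2+\|\curl V\|_2+\|\dv\eps V\|_2\right).\label{local}
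\end{equation}
The norms on the right are taken over the square around the rod.

The seed cell is a square of the low medium with one thin rod at its center. As the rod shrinks, a unit mean field along $z$ produces in it the uniform field $2\eps^-/(\eps^-+\eps_{zz})$ along $z$. Hence $T_{zzz}\ne0$ for a thin enough rod. We fix such a seed.

A new cell is made by stacking $N$ copies of an old one along $x$ or $z$, between two equal blocks of one medium $\eps^\pm$. Let the stack fill a fraction $f$ of the new cell. If the stack were a uniform medium $\hat\eps$, the field in it would be $\Lambda$ times the new mean field. The matrix $\Lambda$ and the new permittivity $\hat\eps'$ would be given by
\begin{align}
\frac1{\hat\eps'}&=\frac f{\hat\eps}+\frac{1-f}{\eps^\pm},&\Lambda&=\frac{\hat\eps'}{\hat\eps}\label{series}
\end{align}
along the stacking direction, and by
\begin{align}
\hat\eps'&=f\hat\eps+(1-f)\eps^\pm,&\Lambda&=1\label{parallel}
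\end{align}
in the other two directions. The new nonlinearity would be, without summation,
\begin{equation}
T'_{lmn}=f\,\Lambda_{o,l}\Lambda_{o,m}\Lambda_{c,n}\,T_{lmn}.\label{Tstep}
\end{equation}

Let us show that the true values tend to these as $N\to\infty$. A field along $y$ is exactly uniform, so only planar fields need attention. Let $\bar E$ and $\bar D$ be the piecewise constant fields of the idealized layered medium. The periodic solution of the old cell with the same mean values has the form $E_{\rm old}=\bar E+\nabla u$, $\eps E_{\rm old}=\bar D+\nabla^\perp v$, where $\nabla^\perp=(\partial_z,-\partial_x)$ and $u,v$ are periodic. Define
\[
\tilde E=\bar E+\nabla(\zeta u),\qquad\tilde D=\bar D+\nabla^\perp(\zeta v).
\]
Here $\zeta$ equals 1 in the stack, except in its two end cells, where it falls linearly to the value 0 that it has in the blocks.

The field $\tilde E$ is curl-free and has the correct mean, and $\tilde D$ is divergence-free. They satisfy $\tilde D=\eps\tilde E$ outside the two end cells. For the true field $E$, the difference $E-\tilde E$ is a periodic gradient and is orthogonal to $\eps E-\tilde D$. Therefore
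\[
\int(E-\tilde E)\cdot\eps(E-\tilde E)=\int(E-\tilde E)\cdot(\tilde D-\eps\tilde E).
\]
It follows that $\|E-\tilde E\|_2$ over the whole new cell is bounded independently of $N$. Since the area grows as $N$, this proves (\ref{series}) and (\ref{parallel}) in the limit. Within the stack, $E-E_{\rm old}$ is also bounded in $L^2$ and solves the static equations without sources. Summing (\ref{local}) over the rods shows that its $L^3$ norm on the crystal is bounded. The corresponding norm of $E_{\rm old}$ grows as $N^{1/3}$, so (\ref{Tstep}) holds with an error $O(N^{-1/3})$.

The maps (\ref{series})--(\ref{Tstep}) are continuous. The outcome of any finite sequence of idealized steps is thus approximated arbitrarily well by a cell with finitely many blocks and rods.

We define a \emph{cycle} as a step along $z$ with the high medium followed by a step along $x$ with the low medium, both with the same $f$. Let $(E,D)$ now denote the mean $z$ components that produce a unit mean field in the seeds. One cycle multiplies this pair by the matrix
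\begin{equation}
\begin{pmatrix}f&(1-f)/\eps_j^+\\ f(1-f)\eps_j^-&\ f+(1-f)^2/K_j^2\end{pmatrix}.\label{matrix}
\end{equation}
Its determinant is $f^2$ and its trace is $2f+(1-f)^2/K_j^2$. Its larger eigenvalue is therefore $\xi_j^2$, where
\begin{equation}
\xi_j-\frac f{\xi_j}=\frac{1-f}{K_j},\qquad0<\xi_j<1.\label{xi}
\end{equation}
The matrix and the initial pair have positive entries. After $M$ cycles, a unit mean field along $z$ thus gives a field of order $\xi_j^{-2M}$ in the seeds, which fill a fraction $f^{2M}$ of the area. Up to factors bounded above and below,
\begin{equation}
|T_{zzz}|\asymp\Gamma^M,\qquad\Gamma=\left(\frac{f}{\xi_o^2\,\xi_c}\right)^2.\label{Gamma}
\end{equation}
At every step $\Lambda_x\le1$ and $\Lambda_y=1$, so all other components of $T$ become negligible compared with $T_{zzz}$.

At $f=1$, Eq.~(\ref{xi}) gives $\xi_j=1$ and $d\xi_j/df=(1-1/K_j)/2$. Consequently
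\begin{equation}
\ln\Gamma=(1-f)(1-\sigma)+O\!\left((1-f)^2\right).\label{growth}
\end{equation}
For $\sigma<1$ we can fix $f$ so that $\Gamma>1$. Notice that the choice of equal fractions in the two steps does not involve $K_j$. One geometry therefore concentrates the optical and microwave fields together, and the threshold coincides with the one found in Sec.~III.

We finish with one more step along $x$ with the low medium, keeping a small fraction $\theta$. This multiplies $T_{zzz}$ by $\theta$ and leaves the other components negligible. The final cell differs from the low medium on at most a fraction $\theta$ of its area. Hence $\hat\eps=\eps^-+O(\theta)$, uniformly in $M$.

\section{Phase-matched high-contrast rings}

We start from any ring whose modes satisfy (\ref{pm}), and make three assumptions about it. First, each mode is nondegenerate among the modes with the same $L$. Second, the three components $E_z$ are nonzero at some off-axis point inside a region of the low medium. A natural choice is a point in the air next to the rim of a Type-I converter, in which all fields are polarized mainly along $z$ \cite{strekalov09}. Third, the ring is tunable: the mismatch $\omega_b-\omega_a-\omega_c$ changes sign as a parameter $t$ passes through zero. The permittivities, including their small imaginary parts, depend on $t$ continuously in $L^1$ and stay fixed near the chosen point. The inner radius can play the role of $t$.

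We will use the following stability property. If uniformly bounded and positive permittivities $\eps_n$ tend to $\eps$ in $L^1$, then the eigenfrequencies at a given $L$ converge with their multiplicities. Nondegenerate modes converge in $L^2$, up to a phase.

To see this, consider $1+\curl\eps^{-1}\curl$ acting on divergence-free magnetic fields. Its form domain does not depend on $\eps$ and is compactly embedded in $L^2$ \cite{weber}. For a fixed source with solution $H$, the change of the solution in the form norm is at most $C\|(\eps_n^{-1}-\eps^{-1})\curl H\|_2$, which tends to zero. The inverse operators thus converge strongly. They are self-adjoint and map the unit ball into one compact set, so they converge in norm. This gives the convergence of the frequencies, of $H$ in the form norm, and hence of $E$.

Choose a small disk $B$ of the cross section around the chosen point, and a small interval $|t|\le t_0$. By continuity we can arrange that on this interval the modes stay nondegenerate and
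\begin{equation}
\left|\int_BE^*_{b,z}E_{a,z}E_{c,z}\,dV\right|\ge J>0,\label{J}
\end{equation}
where the integral is over the torus generated by $B$. Scale the cell of Sec.~IV by a factor $h$, identify $(x,y,z)$ with $(\rho,\phi,z)$, and keep the cells that lie entirely in $B$. This is the insert. It consists of finitely many coaxial rings of the crystal and of the high medium.

We compare the resulting resonator with an auxiliary one, in which $B$ is filled uniformly with $\hat\eps$. Both differ from the original by $O(\theta)$ in $L^1$, whatever $M$ and $h$ are. By stability and compactness of the interval of $t$, we can fix $\theta$ so small that their three modes and frequencies are as close as desired to the original ones. In particular, these frequencies stay separated from the rest of the spectrum at the same $L$ by a fixed gap. The mismatch keeps opposite signs at $t=\pm t_0$.

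The auxiliary modes $(E^0,H^0)$, with wave numbers $k^0$, are smooth in $B$ up to its boundary, since this is a smooth interface between uniform media \cite{weber}. The bounds on them and their derivatives are uniform in $t$, $M$ and $\theta$. For small $\theta$ they therefore obey (\ref{J}) with $J/2$ in place of $J$.

Now fix $M$ and let $h\to0$. The constants in the next estimates may depend on the cell, but not on $h$ or $t$. Let $U_m=e_m+\nabla u_m$ be the static cell field whose mean is the unit vector $e_m$. The field $\eps U_m-\hat\eps e_m$ is divergence-free and has zero mean, so it is the curl of a periodic $\Psi_m$. As usual in homogenization \cite{blp78}, we form
\begin{align*}
\tilde E&=E^0+\nabla\Big(h\zeta\sum_mu_mE^0_m\Big),\\
\tilde H&=H^0-ik^0h\zeta\sum_m\Psi_mE^0_m .
\end{align*}
The cell functions are evaluated at $(\rho/h,z/h)$. The cutoff $\zeta$ vanishes outside the insert, equals 1 in $B$ outside a boundary strip of width $O(h)$, and has gradient $O(1/h)$.

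Substitute this pair into (\ref{maxwell}), with the true permittivity and $k=k^0$. The residual vanishes outside $B$. In root mean square it is $O(h)$ where $\zeta=1$ and $O(1)$ in the strip, so its $L^2$ norm is $O(h^{1/2})$. The Maxwell operator is self-adjoint in the energy norm, and the spectral gap is fixed. The true normalized mode, with a suitable phase, therefore satisfies
\begin{equation}
\|E-\tilde E\|_2=O(h^{1/2}).\label{rate}
\end{equation}

This rate is sufficient for the cubic integral. In the cell centered at ${\bf r}_i$ in the plane $\phi=0$, put $V_i=E-\sum_mU_mE^0_m({\bf r}_i)$. By (\ref{rate}), the integrals of $|V_i|^2$ over the cells add up to $O(h)$. Rescale each cell to its original size. By (\ref{planar}), the planar curl of $V_i$, the planar divergence of $\eps V_i$ and the gradient of $V_{i,\phi}$ are then at most $Ch(|E|+|H|)$. Let $d_i$ be the $L^3$ norm of $V_i$ on the rods of the rescaled cell. Equation (\ref{local}), with the Sobolev embedding for $V_{i,\phi}$, gives $\sum h^2d_i^2=O(h)$. Hence
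\begin{equation}
\sum_ih^2d_i^3\le\frac1h\Big(\sum_ih^2d_i^2\Big)^{3/2}=O(h^{1/2}).\label{L3}
\end{equation}
The errors $V_i$ thus vanish in $L^3$ on the crystal. The contribution of the insert to $I$ converges, uniformly in $t$, to
\[
\int_BT_{lmn}E^{0*}_{b,l}E^0_{a,m}E^0_{c,n}\,dV .
\]
For large $M$ its modulus exceeds $|T_{zzz}|J/4$, which is of order $\theta\,\Gamma^M$.

We take $M$ large and then $h$ small. The mismatch is continuous in $t$ and has opposite signs at $\pm t_0$, so (\ref{pm}) holds exactly at some $t$. Inverting the crystal in the insert reverses its contribution to $I$ without changing the modes. For one of the two orientations, $|I|$ is therefore at least as large as this contribution.

Finally, the absorption is $1/Q=\int E^*\cdot\eps''E\,dV$, where $\eps''$ is the bounded imaginary part of the permittivity. The modes are close to the original ones in $L^2$, and the insert changes $\eps''$ only in a volume $O(\theta)$. The change of $1/Q$ therefore vanishes with $\theta$ and $t_0$, uniformly in $M$ and $h$. This completes our second result.

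\emph{If the high and low media give $\sigma<1$, every ring satisfying the three assumptions can be fitted with a finite insert and retuned so that $g$ exceeds any prescribed value. Phase matching holds exactly with the same $L_a$, $L_b$ and $L_c$. The three frequencies and absorption rates are arbitrarily close to the original ones.}

\section{Conversion efficiency}

Let the pump be classical, undepleted and critically coupled, and let the Stokes sideband be off resonance, as in Ref.~\cite{rueda16}. With intrinsic loss rates $\gamma_j=\omega_j/Q_j$, a pump power $P_0$ stores $P_0/(\hbar\omega_a\gamma_a)$ photons. The photon-number conversion efficiency is \cite{tsang11}
\begin{gather*}
\eta=\frac{4C_0\nu_b\nu_c}{[(1+\nu_b)(1+\nu_c)+C_0]^2},\\
C_0=\frac{4g^2P_0}{\hbar\omega_a\gamma_a\gamma_b\gamma_c},
\end{gather*}
where $\nu_j\gamma_j$ are the external coupling rates. The maximum is at $\nu_b=\nu_c=\sqrt{1+C_0}$, where $C_0=4\eta/(1-\eta)^2$. Using (\ref{g}), the least pump power that gives the efficiency $\eta$ is
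\begin{equation}
P_0=\frac{\eta}{(1-\eta)^2}\,\frac{8\epsilon_0\omega_a}{Q_aQ_bQ_c\,|I|^2}.\label{P}
\end{equation}
The double-sideband estimate of Ref.~\cite{strekalov09} has the same dependence on $I$. For $\sigma>1$, Eq.~(\ref{bound}) sets a positive floor under $P_0$ at given frequencies, quality factors and $\ell$. For thin rings at fixed $L/R$, Eq.~(\ref{ringbound}) gives a floor proportional to the radius $R$. For $\sigma<1$, the rings of Sec.~V have $P_0=O(\Gamma^{-2M})$ at any fixed $\eta<1$.

Let us apply this at 1.55 $\mu$m and 100 GHz, with the microwave indices of the crystals and of silica quoted in Ref.~\cite{strekalov09}. For lithium niobate, fused silica and air, $K_o=2.21$ and $K_c=6.72$, so $\sigma=1.05$. For lithium tantalate, $K_o=2.12$ and $K_c=6.5$, so $\sigma=1.10$. In both material systems of that work, no patterning can make the overlap unlimited.

For silicon and air, $K_o=3.48$ and $K_c=3.42$, so $\sigma=0.87$. An insert of silicon, air and lithium niobate therefore removes the floor. With $f=1/3$, Eqs.~(\ref{xi}) and (\ref{Gamma}) give $\xi_o=0.681$, $\xi_c=0.683$ and $\Gamma=1.11$. If the air is replaced by silica, with indices 1.44 and 1.9, the three materials together have
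\[
\sigma=2\cdot\frac{1.44}{3.48}+\frac{1.9}{6.72}=1.11,
\]
and the overlap is bounded again.

These are statements of principle, and we do not claim a design that would outperform present devices in the laboratory. Each cycle requires two separations of scale and gains little, so a real insert would reach atomic dimensions long before the gain became large. The classical treatment of the pump also fails once $g$ approaches the linewidths. On the other side of the threshold our constant is not sharp. For lithium niobate in air $A\approx5\cdot10^4$, which places the floor far below the powers now in use.

\section{Summary}

We have found when the overlap of the three modes of an electro-optic up-converter is limited by its materials. For $2/K_o+1/K_c>1$ it obeys the bound (\ref{bound}) in every geometry and at every resolution. When two isotropic dielectrics bring this sum below 1, the overlap can be made arbitrarily large in an exactly phase-matched ring, with arbitrarily small changes of the frequencies and absorption. The threshold is therefore sharp. Beyond it, any lower limit on the pump power must rest on further physics, such as a minimum feature size. Three questions remain open: the marginal case $\sigma=1$, the best constant in (\ref{bound}), and the threshold when the extreme optical and microwave indices belong to different materials.

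\begin{thebibliography}{99}

\bibitem{matsko08} A. B. Matsko, D. V. Strekalov, and N. Yu, Phys. Rev. A {\bf 77}, 043812 (2008).

\bibitem{strekalov09} D. V. Strekalov, H. G. L. Schwefel, A. A. Savchenkov, A. B. Matsko, L. J. Wang, and N. Yu, Phys. Rev. A {\bf 80}, 033810 (2009).

\bibitem{sahu22} R. Sahu, W. Hease, A. Rueda, G. Arnold, L. Qiu, and J. M. Fink, Nat. Commun. {\bf 13}, 1276 (2022).

\bibitem{review26} D. V. Strekalov \emph{et al.}, arXiv:2607.20826 (2026).

\bibitem{primo26} A. G. Primo \emph{et al.}, arXiv:2611.00279 (2026).

\bibitem{boyd94} R. W. Boyd and J. E. Sipe, J. Opt. Soc. Am. B {\bf 11}, 297 (1994).

\bibitem{lin16} Z. Lin, X. Liang, M. Lon\v{c}ar, S. G. Johnson, and A. W. Rodriguez, Optica {\bf 3}, 233 (2016).

\bibitem{hu16} S. Hu and S. M. Weiss, ACS Photonics {\bf 3}, 1647 (2016).

\bibitem{choi17} H. Choi, M. Heuck, and D. Englund, Phys. Rev. Lett. {\bf 118}, 223605 (2017).

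\bibitem{bille26} V. Bille-Lauridsen and J. M{\o}rk, arXiv:2607.11613 (2026).

\bibitem{mohajan23} J. Mohajan, P. Chao, W. Jin, S. Molesky, and A. W. Rodriguez, arXiv:2307.06414 (2023); see Eqs.~(11)--(13) there.

\bibitem{milton86} G. W. Milton, in \emph{Homogenization and Effective Moduli of Materials and Media}, ed. J. L. Ericksen \emph{et al.}, Springer, New York (1986), p. 150.

\bibitem{astala94} K. Astala, Acta Math. {\bf 173}, 37 (1994).

\bibitem{leonetti97} F. Leonetti and V. Nesi, J. Math. Pures Appl. {\bf 76}, 109 (1997).

\bibitem{faraco03} D. Faraco, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 20}, 889 (2003).

\bibitem{tian12} L. Tian, L. Tevet-Deree, G. deBotton, and K. Bhattacharya, J. Mech. Phys. Solids {\bf 60}, 181 (2012).

\bibitem{agazzi26} A. Agazzi \emph{et al.}, arXiv:2609.28311 (2026), Corollary 2 and Lemma 4.

\bibitem{burkholder88} D. L. Burkholder, Ast\'erisque {\bf 157--158}, 75 (1988).

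\bibitem{eyre99} D. J. Eyre and G. W. Milton, Eur. Phys. J. Appl. Phys. {\bf 6}, 41 (1999).

\bibitem{talenti76} G. Talenti, Ann. Mat. Pura Appl. {\bf 110}, 353 (1976).

\bibitem{weinstein83} M. I. Weinstein, Commun. Math. Phys. {\bf 87}, 567 (1983).

\bibitem{mclean00} W. McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press (2000), Chap. 4.

\bibitem{weber} C. Weber, Math. Methods Appl. Sci. {\bf 2}, 12 (1980); {\bf 3}, 523 (1981).

\bibitem{blp78} A. Bensoussan, J.-L. Lions, and G. Papanicolaou, \emph{Asymptotic Analysis for Periodic Structures}, North-Holland, Amsterdam (1978).

\bibitem{rueda16} A. Rueda \emph{et al.}, Optica {\bf 3}, 597 (2016).

\bibitem{tsang11} M. Tsang, Phys. Rev. A {\bf 84}, 043845 (2011).

\end{thebibliography}
\end{document}
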